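\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\xor}{\oplus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Strong Concentration\\ for Tabulation-Permutation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aamand, Knudsen, Knudsen, Rasmussen, and Thorup (STOC'20) introduced tabulation-permutation hashing and proved that it gives Chernoff-style concentration for every hash based sum, whatever its expected value. Their proof combines an extensive combinatorial analysis of simple tabulation, a martingale analysis of the permutation, and a separate argument for extending the hash range.

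We give a short proof of the full theorem, including the variance based exponent, the polynomially small added error probability, and query invariance. The main observation is that a random permutation makes all Fourier coefficients of a value function small, and that this suffices to control the variance contributed by a single character table. The proof uses no martingales and treats all output characters at once. Its outside tools are the classic inequalities of Bennett, Hoeffding, and Bonami.
\end{abstract}

\section{Introduction}
Let $X$ be a sum of independent random variables in $[0,1]$, with mean $\mu$ and variance $\sigma^2$. Bennett's inequality~\cite{Ben62}, the variance based form of the Chernoff bounds, says that
\[
\Pr[|X-\mu|\ge t]\le 2\exp\left(-\sigma^2\C(t/\sigma^2)\right),\qquad\text{where }\C(z)=(1+z)\ln(1+z)-z .
\]
In randomized algorithms, the summands often come from a hash function $h\colon U\to R$. A \emph{value function} $v\colon U\times R\to[0,1]$ is fixed, and $X=\sum_{x\in U}v(x,h(x))$. Examples are the weight of the keys in a bin and the size of a hash based sample. Bennett's inequality applies if $h$ is fully random, and the goal is to get nearly the same bound from a small and fast $h$. We use the two notions of Aamand et al.~\cite{AKKRT}.

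\begin{definition}[Strong Concentration]
A random variable $X$ with mean $\mu$ and variance $\sigma^2$ is \emph{strongly concentrated with added error probability $\varepsilon$} if, for a constant $C$ and all $t>0$,
\begin{equation}\label{eq:strong}
\Pr[|X-\mu|\ge t]\le C\exp\left(-\sigma^2\C(t/\sigma^2)/C\right)+\varepsilon .
\end{equation}
Variables with $\sigma=0$ count as strongly concentrated.
\end{definition}

\begin{definition}[Query Invariance]
The concentration is \emph{query invariant} if, for all $q\in U$ and $y\in R$, it also holds conditioned on $h(q)=y$, with $\mu$ and $\sigma^2$ the conditional mean and variance.
\end{definition}

\subsection{Simple Tabulation Hashing}
Keys are strings in $U=\Sigma^c$. Hash values are strings in $R=\Phi^d$, where $\Phi=\F_2^k$ is an alphabet of size $m=2^k$. \emph{Simple tabulation}~\cite{Zob70} draws independent, fully random tables $T_1,\dots,T_c\colon\Sigma\to R$ and sets
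\[
g(x)=T_1(x_1)\xor\cdots\xor T_c(x_c).
\]
It does not give strong concentration with a small added error probability for all value functions. For instance, it fails when the keys are thrown into two bins~\cite[Section 8]{AKKRT}.

\subsection{Tabulation-Permutation Hashing}
Let $\tau_1,\dots,\tau_d$ be uniformly random permutations of $\Phi$, independent of each other and of $g$, and let $\tau(y)=(\tau_1(y_1),\dots,\tau_d(y_d))$. The \emph{tabulation-permutation} hash function is $h=\tau\circ g$. In~\cite{AKKRT} the two alphabets are equal, and the main result is the following.

\begin{theorem}[{\cite[Theorem 2]{AKKRT}}]\label{thm:main}
Let $h\colon\Sigma^c\to\Sigma^d$ be a tabulation-permutation hash function, let $u=|\Sigma|^c$, and let $\gamma>0$. For every value function $v\colon\Sigma^c\times\Sigma^d\to[0,1]$, the sum $X=\sum_x v(x,h(x))$ is strongly concentrated with added error probability $1/u^\gamma$. The concentration is query invariant, and the constant in~\eqref{eq:strong} depends only on $c$, $d$, and $\gamma$.
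\end{theorem}

Our contribution is a new proof of this theorem. It also yields the bounds of~\cite{AKKRT} for simple tabulation and tabulation-1permutation (Section~\ref{sec:extra}).

\subsection{Techniques}
If we fix everything except one table $T_i$, then $X$ becomes a sum of independent variables, one for each entry of $T_i$. Bennett's inequality finishes the proof, provided that these variables are small and that their total variance is $O(\sigma^2)$. Three ideas arrange this.

\paragraph{Flat Spectra.}
By Parseval's identity, the conditional variance is a sum of squares of low-degree polynomials in random signs, indexed by the frequencies $\xi\in R$. Linearly independent frequencies give independent polynomials. If no frequency carries much weight, then a logarithmically long sequence of frequencies is typically linearly independent. This bounds a logarithmic moment of the variance (Lemma~\ref{lem:variance}).

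\paragraph{Flattening by Permutation.}
After composition with $\tau$, no frequency carries much weight. This is one application of Hoeffding's inequality, for any $d$ (Lemma~\ref{lem:flat}).

\paragraph{Heavy and Light Characters.}
A character is light if the keys containing it account for a polynomially small share of $\sigma^2$. We assign each key to one of its light characters, and the variables above are then small by induction on $c$. At most $\sqrt m$ keys have no light character, and on so few keys the permutations behave like fully random functions (Lemma~\ref{lem:few}).

\subsection{Related Work}
P\v{a}tra\c{s}cu and Thorup proved Chernoff-style bounds for simple~\cite{PT12} and twisted~\cite{PT13} tabulation when the mean is small compared with $|\Sigma|$. The proof of Theorem~\ref{thm:main} in~\cite{AKKRT} has three steps. The first handles simple tabulation for value functions of small support, using an ordering of the characters, a count of dependent key tuples, and two truncated martingales. The second analyses one permutation with a further martingale. The third shows that concatenating hash values preserves strong concentration.

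The closest later work is by Houen and Thorup~\cite{HT22}, who bound all moments for simple and mixed tabulation by methods from the theory of chaoses. Their bound for simple tabulation is an analytic alternative to the first step, but it leaves the other two in place. Unlike us, they control the entire tail and the dependence on $c$. Explicit constants are known for another scheme, tornado tabulation~\cite{BBKHT23,ABHKT24}. We know of no proof of Theorem~\ref{thm:main} that avoids the three steps.

Several of our ingredients are borrowed. From~\cite{PT12} we take the grouping of keys by a shared character, the bound on bin loads via independent keys, and the idea of treating the characters of the query separately. The plan of bounding each group by induction and the conditional variance by a sum of squares is from~\cite{AKKRT}. The view of tabulation as a chaos is from~\cite{HT22}. Randomizing a vector to flatten its Walsh--Hadamard transform is familiar from Ailon and Chazelle~\cite{AC09}, counting tuples by rank from linear hashing (see, e.g.,~\cite{SSV26}), and colouring away dependencies from Janson~\cite{Jan04}. What we believe to be new is the use of Fourier flatness as the link between the permutation and simple tabulation, together with the proof of Lemma~\ref{lem:variance}.

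\section{The Technical Theorem and how it is Used}\label{sec:technical}
For $f\colon R\to\R$, write $\|f\|^2=\E_y[f(y)^2]$, where $y$ is uniform in $R$. For $\sigma,t>0$, let
\[
\beta_\sigma(t)=(1+t/\sigma^2)^{-t}.
\]

\begin{theorem}\label{thm:tech}
For all integers $c,d\ge1$ and all $\gamma>0$, there is a constant $K\ge1$ with the following property. Let $h\colon\Sigma^c\to R=\Phi^d$ be a tabulation-permutation hash function, and let $S\subseteq\Sigma^c$ consist of $n\ge1$ keys. For each $x\in S$ let $f_x\colon R\to[-1,1]$ have mean zero, and let $\sigma>0$ satisfy $\sum_{x\in S}\|f_x\|^2\le\sigma^2$. Then $Y=\sum_{x\in S}f_x(h(x))$ satisfies, for all $t>0$,
\begin{equation}\label{eq:goal}
\Pr[|Y|\ge Kt]\le K\left(\beta_\sigma(t)+nm^{-\gamma}\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:query}
For $q\notin S$ and $y\in R$, Theorem~\ref{thm:tech} also holds conditioned on $h(q)=y$, with $cK$ in place of $K$.
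\end{corollary}

These are proved in Sections~\ref{sec:general} and~\ref{sec:query}. The main theorem follows by a change of notation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_x=v(x,\cdot)-\E_y[v(x,y)]$. Let $S=\Sigma^c$, or $S=\Sigma^c\setminus\{q\}$ if we condition on $h(q)$. As $h$ is 3-independent (Section~\ref{sec:prelim}), in both cases $X-\mu=Y$ and $\sigma^2=\sum_{x\in S}\|f_x\|^2$. We may assume $\sigma>0$. Put $B=\sigma^2\C(t/\sigma^2)$. Since $\C(z)\le z\ln(1+z)$, we have $B\le t\ln(1+t/\sigma^2)\le t^2/\sigma^2$.

Apply Theorem~\ref{thm:tech} or Corollary~\ref{cor:query} with exponent $c(\gamma+1)+1$, and call the resulting constant $K$. Using $n\le u=m^c$ and $(1+z/K)^K\ge1+z$, we get
\[
\Pr[|X-\mu|\ge t]\le K\beta_\sigma(t/K)+(K/m)u^{-\gamma}\le K e^{-B/K^2}+(K/m)u^{-\gamma}.
\]
This is the claim if $m\ge K$. Suppose that $m<K$. If $B\ge u^\gamma$, Chebyshev's inequality bounds the probability by $\sigma^2/t^2\le u^{-\gamma}$. Otherwise $B<K^{c\gamma}$, and the right side of~\eqref{eq:strong} exceeds $1$ for a suitable constant $C$.
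\end{proof}

\section{Preliminaries}\label{sec:prelim}
Constants, including those hidden by $O(\cdot)$, depend only on $c$, $d$, and $\gamma$. For a random variable $Z$ we write $\|Z\|_p=\E[|Z|^p]^{1/p}$.

\paragraph{Keys as Vectors.}
A \emph{position character} is a pair $(i,a)\in\{1,\dots,c\}\times\Sigma$. Identify a key $x$ with the incidence vector over $\F_2$ of its position characters $(1,x_1),\dots,(c,x_c)$. Then $g$ is a uniformly random linear map, so linearly independent keys get independent uniform values. Any three distinct keys are linearly independent, because a sum of an odd number of keys has odd weight in each position. Hence $g$ is 3-independent, and so is $\tau\circ g$ for every fixed $\tau$. Also, any $2^r$ distinct keys include $r$ linearly independent ones.

\paragraph{Fourier Expansion.}
View $R$ as $\F_2^{kd}$, and let $\chi_\xi(y)=(-1)^{\langle\xi,y\rangle}$ for $\xi\in R$. Every $f\colon R\to\R$ equals $\sum_\xi\widehat f(\xi)\chi_\xi$, where $\widehat f(\xi)=\E_y[f(y)\chi_\xi(y)]$. Parseval's identity says that $\sum_\xi\widehat f(\xi)^2=\|f\|^2$.

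\begin{definition}[Flat Function]
A function $f\colon R\to\R$ is \emph{flat} if it has mean zero and $\widehat f(\xi)^2\le\|f\|^2/\sqrt m$ for all $\xi\in R$.
\end{definition}

\paragraph{Three Classic Inequalities.}
\begin{itemize}
\item \emph{Bennett}~\cite{Ben62}. Let $Z$ be a sum of independent, mean zero variables of absolute value at most $M$ and total variance at most $s^2$. Then $\Pr[|Z|\ge t]\le2\exp(-(s^2/M^2)\C(tM/s^2))$. As $\C(z)\ge\frac z2\ln(1+z)$, this gives
\begin{equation}\label{eq:bennett}
\Pr[|Z|\ge t]\le2\left(1+tM/s^2\right)^{-t/(2M)}.
\end{equation}
In particular, if $M=1$, then $\Pr[|Z|\ge2t]\le2\beta_s(t)$.
\item \emph{Hoeffding}~\cite{Hoe63}. For independent uniform signs $\epsilon_i$ and reals $a_i$ with $\sum_i a_i^2\le s^2$, we have $\Pr[|\sum_i\epsilon_ia_i|\ge t]\le2\exp(-t^2/(2s^2))$.
\item \emph{Bonami}~\cite{Bon70}, \cite[Theorem 9.21]{OD14}. If $Z$ is a polynomial of degree at most $c$ in independent uniform signs, then $\|Z\|_p^2\le(p-1)^c\,\E[Z^2]$ for all $p\ge2$.
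\end{itemize}

\paragraph{Splitting.}
Suppose that $Y$ is a sum of $\ell$ variables, each satisfying~\eqref{eq:goal} with the same $K$, $\sigma$, and $n$. By a union bound, $Y$ satisfies~\eqref{eq:goal} with constant $\ell K$. We may therefore split $S$ into a constant number of parts and treat each one separately, keeping $\sigma$ and $n$.

\section{Analysis of Simple Tabulation}
We need one fact about simple tabulation beyond linearity. It bounds the variance of a hash based sum when all hash values are shifted by the same uniformly random $y$.

\begin{lemma}\label{lem:variance}
Let $m=2^k\ge16$ and $p=\lfloor k/4\rfloor$. Let $g\colon\Sigma^c\to R$ be a simple tabulation hash function, let $(F_x)_{x\in G}$ be flat functions indexed by a set $G\subseteq\Sigma^c$, and let $s^2=\sum_{x\in G}\|F_x\|^2$. Then
\[
V=\E_y\bigg[\Big(\sum_{x\in G}F_x(g(x)\xor y)\Big)^2\bigg]\qquad\text{satisfies}\qquad\|V\|_p=O(s^2).
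\]
\end{lemma}

\begin{proof}
By Parseval's identity, $V=\sum_{\xi\in R}Z_\xi^2$, where
\[
Z_\xi=\sum_{x\in G}\widehat F_x(\xi)\prod_{i=1}^c\chi_\xi(T_i(x_i)).
\]
Let $\lambda_\xi=\sum_{x\in G}\widehat F_x(\xi)^2$. Then $\sum_\xi\lambda_\xi=s^2$, and flatness gives $\lambda_\xi\le s^2/\sqrt m$ and $Z_0=\lambda_0=0$. For $\xi\neq0$, the variable $Z_\xi$ is a polynomial of degree $c$ in the independent uniform signs $\chi_\xi(T_i(a))$. Distinct keys give distinct monomials, so $\E[Z_\xi^2]=\lambda_\xi$. By Bonami's inequality and $4p\le k$,
\[
\|Z_\xi^2\|_2\le3^c\lambda_\xi\qquad\text{and}\qquad\|Z_\xi^2\|_{2p}\le k^c\lambda_\xi .
\]
Moreover, linearly independent frequencies $\xi$ give independent variables $Z_\xi$, since all the signs involved are then independent.

Consider a sequence $\xi_1,\dots,\xi_p\in R$. Call the index $j$ \emph{new} if $\xi_j$ lies outside the span of $\xi_1,\dots,\xi_{j-1}$, and \emph{old} otherwise. The frequencies with new indices are linearly independent. We separate the new factors from the old ones by Cauchy--Schwarz, and then use independence for the former and H\"older's inequality for the latter:
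\[
\E\bigg[\prod_{j=1}^pZ_{\xi_j}^2\bigg]
\le\bigg\|\prod_{j\text{ new}}Z_{\xi_j}^2\bigg\|_2\,\bigg\|\prod_{j\text{ old}}Z_{\xi_j}^2\bigg\|_2
\le\prod_{j\text{ new}}3^c\lambda_{\xi_j}\prod_{j\text{ old}}k^c\lambda_{\xi_j}.
\]
Now sum over $\xi_p$, then over $\xi_{p-1}$, and so on. Given $\xi_1,\dots,\xi_{j-1}$, at most $2^p\le m^{1/4}$ choices of $\xi_j$ make $j$ old. Each summation thus contributes a factor of at most $3^cs^2+m^{1/4}k^cs^2/\sqrt m$. Hence $\|V\|_p\le(3^c+k^c2^{-k/4})s^2=O(s^2)$.
\end{proof}

\section{Permuting the Hash Range}
The permutations serve two purposes. First, they flatten any given function.

\begin{lemma}\label{lem:flat}
If $f\colon R\to\R$ has mean zero, then $f\circ\tau$ is flat with probability at least $1-2m^de^{-\sqrt m/4}$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. The function $f\circ\tau$ has mean zero and the same norm as $f$. Fix $\xi=(\xi_1,\dots,\xi_d)\ne0$, say with $\xi_1\neq0$, and condition on $\tau_2,\dots,\tau_d$. Then
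\[
\widehat{f\circ\tau}(\xi)=\frac1m\sum_{z\in\Phi}\chi_{\xi_1}(z)\phi(\tau_1(z)),
\quad\text{where}\quad
\phi(b)=\E_{y_2,\dots,y_d}\bigg[f(b,\tau_2(y_2),\dots,\tau_d(y_d))\prod_{j=2}^d\chi_{\xi_j}(y_j)\bigg].
\]
By Jensen's inequality, $\sum_b\phi(b)^2\le m\|f\|^2$. Match the $m/2$ points where $\chi_{\xi_1}=1$ with the $m/2$ points where $\chi_{\xi_1}=-1$, and condition on the unordered image $\{b,b'\}$ of each matched pair under $\tau_1$. The coefficient is now a sum of terms $\pm(\phi(b)-\phi(b'))/m$ with independent uniform signs, and the squares of these terms add up to at most $2\|f\|^2/m$. By Hoeffding's inequality, its absolute value exceeds $\|f\|/m^{1/4}$ with probability at most $2e^{-\sqrt m/4}$. A union bound over $\xi$ completes the proof.
\end{proof}

Second, they take care of small key sets.

\begin{lemma}\label{lem:few}
Theorem~\ref{thm:tech} holds when $n\le\sqrt m$.
\end{lemma}

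\begin{proof}
Write $g=(g_1,\dots,g_d)$ and let $r=\lceil2\gamma\rceil+2$. If some $g_j$ maps $2^r$ keys of $S$ to the same character, then it maps $r$ linearly independent keys of $S$ to that character. This happens with probability at most $dm(n/m)^r\le dm^{-\gamma}$. Fix any $g$ for which it does not happen. Each key then collides, in some coordinate, with fewer than $D=d2^r$ other keys of $S$. By greedy colouring, $S$ splits into $D$ classes on each of which every $g_j$ is injective.

On such a class, $h=\tau\circ g$ is distributed as a fully random function conditioned on each of its $d$ coordinates being injective. That event has probability at least $(1-\binom n2/m)^d\ge2^{-d}$. By~\eqref{eq:bennett}, the sum over the class has absolute value at least $2t$ with probability at most $2^{d+1}\beta_\sigma(t)$. Hence $\Pr[|Y|\ge2Dt]\le2^{d+1}D\beta_\sigma(t)+dm^{-\gamma}$.
\end{proof}

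\section{General Value Functions}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We use induction on $c$, for all $\gamma$ simultaneously. For $c=1$, the function $h$ is fully random and~\eqref{eq:bennett} applies. Let $c\ge2$. We may assume $m\ge16$, since otherwise $K=16^\gamma$ makes~\eqref{eq:goal} trivial. Put
\[
\eta=m^{1/(4c)}\qquad\text{and}\qquad L=\max\{1,\sigma/\sqrt\eta\}.
\]

\paragraph{Splitting the keys.}
Call a position character $(i,a)$ \emph{light} if $\sum_{x\in S:\,x_i=a}\|f_x\|^2\le\sigma^2/\eta^2$, and \emph{heavy} otherwise. Each position has at most $\eta^2$ heavy characters. So at most $\eta^{2c}=\sqrt m$ keys of $S$ have only heavy characters, and Lemma~\ref{lem:few} handles these. Split the other keys into $c$ parts according to the first position in which they have a light character. It suffices to prove~\eqref{eq:goal} for one part, and after renumbering the positions we may assume that all its keys are light in position $c$.

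Let $G_a$ be the set of keys in this part with last character $a$, considering only those $a$ for which $G_a\ne\emptyset$. We view $G_a$ as a subset of $\Sigma^{c-1}$. Let $g'$ be the simple tabulation hash function given by $T_1,\dots,T_{c-1}$, and define
\[
W_a(y)=\sum_{x\in G_a}f_x\big(\tau(g'(x)\xor y)\big).
\]
The sum over the part is $Y'=\sum_aW_a(T_c(a))$. Given $g'$ and $\tau$, its terms are independent, and they have mean zero because $\tau$ is a bijection. We next bound their size and their total variance.

\paragraph{The size of the terms.}
For fixed $y$, the map $x\mapsto\tau(g'(x)\xor y)$ is a tabulation-permutation hash function on $c-1$ characters, as $y$ can be absorbed into $T_1$. By lightness, $\sum_{x\in G_a}\|f_x\|^2\le\sigma^2/\eta^2\le L^2/\eta$. Let $\kappa=4c(\gamma+d)$. Since $L\ge1$, Bernoulli's inequality gives
\[
\beta_{L/\sqrt\eta}(\kappa L)=(1+\kappa\eta/L)^{-\kappa L}\le(1+\kappa\eta)^{-\kappa}\le m^{-\gamma-d}.
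\]
The induction hypothesis with exponent $\gamma+d$ thus gives a constant $K'$ with
\[
\Pr[|W_a(y)|\ge K'\kappa L]\le2K'|G_a|m^{-\gamma-d}.
\]
By a union bound over $a$ and $y$, we have $\max_{a,y}|W_a(y)|=O(L)$ except with probability $O(nm^{-\gamma})$.

\paragraph{The variance of the terms.}
Their total variance is $V=\sum_a\|W_a\|^2$. By Lemma~\ref{lem:flat}, all the functions $F_x=f_x\circ\tau$ are flat except with probability $O(nm^{-\gamma})$. Fix a $\tau$ for which they are flat. Lemma~\ref{lem:variance}, applied to $g'$ and each $G_a$, and the triangle inequality give $\|V\|_p\le C'\sigma^2$ for a constant $C'$. As $p=\lfloor k/4\rfloor\ge k/8$, Markov's inequality yields
\[
\Pr[V>2^{8\gamma}C'\sigma^2]\le2^{-8\gamma p}\le m^{-\gamma}.
\]

\paragraph{Revealing the last table.}
We have found a constant $A\ge1$ such that $\max_{a,y}|W_a(y)|\le AL$ and $V\le A\sigma^2$, except with probability $O(nm^{-\gamma})$ over $g'$ and $\tau$. When both bounds hold, \eqref{eq:bennett} gives
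\[
\Pr\left[|Y'|\ge4At\;\middle|\;g',\tau\right]\le2P,\qquad\text{where }P=(1+tL/\sigma^2)^{-2t/L}.
\]
If $L=1$, then $P\le\beta_\sigma(t)$. If $tL\le\sigma^2$, then $P\le e^{-t^2/\sigma^2}\le\beta_\sigma(t)$, since $(1+z)^2\ge e^z$ on $[0,1]$. In the remaining case, $t/L>\sigma^2/L^2=\eta$, so $P\le4^{-\eta}=O(m^{-\gamma})$. Hence $Y'$ satisfies~\eqref{eq:goal}, and the induction is complete.
\end{proof}

\section{Query Invariance}\label{sec:query}
\begin{proof}[Proof of Corollary~\ref{cor:query}]
Let $S_i$ consist of the keys of $S$ that first differ from $q$ in position $i$. The sum over $S_i$ does not depend on the entry $T_i(q_i)$. Given $\tau$ and all other table entries, $h(q)$ is uniform in $R$. So the sum over $S_i$ is independent of $h(q)$, and it satisfies~\eqref{eq:goal} also after the conditioning. Take a union bound over $S_1,\dots,S_c$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

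\section{Bins and Intervals}\label{sec:extra}
We finish by showing that the same induction gives Theorems 1 and 3 of~\cite{AKKRT}. Call $v$ \emph{sparse} if each $v_x=v(x,\cdot)\colon R\to[0,1]$ is nonzero on at most a $1/m$ fraction of $R$.

\begin{theorem}\label{thm:sparse}
If $v$ is sparse and $f_x=v_x-\E_y[v_x(y)]$, then Theorem~\ref{thm:tech} and Corollary~\ref{cor:query} hold with the simple tabulation hash function $g$ in place of $h$.
\end{theorem}

\begin{proof}
Repeat Sections~\ref{sec:general} and~\ref{sec:query} with $\tau$ the identity. Only Lemmas~\ref{lem:flat} and~\ref{lem:few} need replacements, and we may assume $m\ge16$.

By Cauchy--Schwarz, $\widehat v_x(\xi)^2\le\|v_x\|^2/m$ for all $\xi$. Taking $\xi=0$ shows that $\|f_x\|^2\ge\|v_x\|^2/2$. Thus $\widehat f_x(\xi)^2\le2\|f_x\|^2/m$, and $f_x$ is already flat.

Now let $n\le\sqrt m$, and take $r$ as in Lemma~\ref{lem:few}. Except with probability $(n/m)^r\le m^{-\gamma}$, fewer than $2^r$ keys of $S$ have $v_x(g(x))\ne0$. In that case $|Y|<2^r$, because $\sum_{x\in S}\E_y[v_x(y)]\le1$. This proves~\eqref{eq:goal} for $t\ge1$. For $t<1$, the inequalities of Chebyshev and Bernoulli give
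\[
\Pr[|Y|\ge t]\le\min\{1,\sigma^2/t^2\}\le2/(1+t^2/\sigma^2)\le2\beta_\sigma(t).\qedhere
\]
\end{proof}

\paragraph{Simple Tabulation into $m$ Bins.}
Take $d=1$ and give the keys of $S$ weights in $[0,1]$. The weight landing in a fixed bin comes from a sparse value function. By Theorem~\ref{thm:sparse} and the calculation in Section~\ref{sec:technical}, it is strongly concentrated with added error probability $n/m^\gamma$, and the concentration is query invariant.

\paragraph{Tabulation-1Permutation.}
This scheme has $\Phi=\Sigma$ and permutes only the most significant output character. Consider the weight landing in an interval of $R$. Let $I$ be the smaller of the interval and its complement, and call the set of hash values with a given leading character a \emph{block}. Then $I$ is a disjoint union of a set of whole blocks and at most two pieces, each inside one block. As $|I|\le|R|/2$, none of the three corresponding sums has larger variance than the sum for $I$. Theorem~\ref{thm:tech} with $d=1$ covers the whole blocks. For each fixed $\tau_1$, Theorem~\ref{thm:sparse} covers the two pieces. Splitting and the arguments of Sections~\ref{sec:query} and~\ref{sec:technical} now give query invariant strong concentration with added error probability $1/u^\gamma$.

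\begin{thebibliography}{99}
\bibitem{ABHKT24} A.~Aamand, I.~O. Bercea, J.~B.~T. Houen, J.~Klausen, and M.~Thorup. Hashing for sampling-based estimation. arXiv:2411.19394, 2024.

\bibitem{AKKRT} A.~Aamand, J.~B.~T. Knudsen, M.~B.~T. Knudsen, P.~M.~R. Rasmussen, and M.~Thorup. Fast hashing with strong concentration bounds. In \emph{STOC}, 2020. Numbering follows the full version, arXiv:1905.00369.

\bibitem{AC09} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39(1):302--322, 2009.

\bibitem{Ben62} G.~Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57:33--45, 1962.

\bibitem{BBKHT23} I.~O. Bercea, L.~Beretta, J.~Klausen, J.~B.~T. Houen, and M.~Thorup. Locally uniform hashing. In \emph{FOCS}, 2023.

\bibitem{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20(2):335--402, 1970.

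\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.

\bibitem{HT22} J.~B.~T. Houen and M.~Thorup. Understanding the moments of tabulation hashing via chaoses. In \emph{ICALP}, 2022. arXiv:2205.01453.

\bibitem{Jan04} S.~Janson. Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} 24(3):234--248, 2004.

\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{PT12} M.~P\v{a}tra\c{s}cu and M.~Thorup. The power of simple tabulation hashing. \emph{J. ACM} 59(3), Article 14, 2012.

\bibitem{PT13} M.~P\v{a}tra\c{s}cu and M.~Thorup. Twisted tabulation hashing. In \emph{SODA}, 2013.

\bibitem{SSV26} M.~Saks, A.~Srinivasan, and R.~Valieva. Concentration from product moments via an additional element of randomness. arXiv:2608.04125, 2026.

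\bibitem{Zob70} A.~L. Zobrist. A new hashing method with application for game playing. Technical Report 88, Computer Sciences Department, University of Wisconsin, 1970.
\end{thebibliography}

\end{document}
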